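\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\SFix}{{\rm SFix}}
\newcommand{\Ptop}{P_{\rm top}}
\newcommand{\PSP}{P_{\rm SP}}
\newcommand{\QSP}{Q_{\rm SP}}
\newcommand{\eps}{\varepsilon}

\title{Saddle point pressure via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gelfert and Wolf proved that, for a large class of potentials, the topological
pressure of a $C^2$-diffeomorphism on a compact locally maximal invariant set
can be recovered from saddle points with uniform hyperbolicity constants. We
give a short proof of their theorem. In place of the Katok--Mendoza horseshoe
theorem we use one elementary estimate for sequences of vectors, which both
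produces the periodic orbits and controls their hyperbolicity. The proof needs
no Lyapunov charts, invariant manifolds, cone fields or specification, and it
applies to continuous potentials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
On a mixing basic set, the pressure of a H\"older potential is the growth rate
of a weighted count of periodic orbits; this goes back to Bowen~\cite{B}.
Gelfert and Wolf~\cite{GW} extended the formula to non-uniformly hyperbolic
systems in any dimension, after Chung and Hirayama~\cite{CH} had treated the
entropy of surface diffeomorphisms. The hard part is to find enough saddle
points. In~\cite{GW} they are supplied by the horseshoe theorem of Katok and
Mendoza~\cite{K,KM}, and are then counted by means of the specification
property. Later proofs and refinements of the horseshoe theorem were given by
Gelfert~\cite{G}, S\'anchez-Salas~\cite{S}, and Avila, Crovisier and
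Wilkinson~\cite{ACW}. In the present setting all of them start from Pesin's
Lyapunov charts and follow stable and unstable directions through these charts.
The aim of this note is to show that the pressure formula can be proved
directly, with none of this machinery.

\subsection{Statement of the result}
Throughout, $f$ is a $C^2$-diffeomorphism of a smooth Riemannian manifold $M$,
and $\Lambda$ is a compact locally maximal invariant set. Thus
$\Lambda=\bigcap_{n\in\Z}f^n(U)$ for an open set $U\subset M$. For $\alpha>0$
and $0<c\le1$, the quantity $\PSP(\varphi,\alpha,c)$ is the growth rate of the
$\varphi$-weighted number of saddle points in $\Lambda$ that are hyperbolic with
rate $\alpha$ and constant $c$; see Section~\ref{sec:press}. The class
$C^f(\Lambda,\R)$ and the number $\delta(\varphi)$ are those of~\cite{GW}, and
are recalled in Section~\ref{sec:main}. The following is \cite[Theorem~1]{GW},
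without the assumption made there that $\varphi$ is H\"older continuous.

\begin{theorem}\label{main}
If $\varphi\in C^f(\Lambda,\R)$ and $0<\alpha<\delta(\varphi)$, then
\[
\Ptop(\varphi)=\lim_{c\to0}\PSP(\varphi,\alpha,c).
\]
\end{theorem}

Apart from basic differential topology and Brouwer's fixed point theorem, the
proof uses only the ergodic theorems of Birkhoff, Oseledets and Brin--Katok.
From Oseledets' theorem we retain a single consequence: at a typical point and
for a suitable $k$, every tangent vector is expanded either by $Df^k$ or by
$Df^{-k}$. This property mentions no splitting, so there are no subspaces to
match at the jumps of a pseudo-orbit. It implies that a solution of the
linearized equation cannot have a maximum, and a weighted form of this remark
(Lemma~\ref{max}) does the rest. With one weight it closes up periodic
pseudo-orbits. With another it shows that the resulting orbits are hyperbolic,
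with constants independent of the period.

Several ingredients are borrowed. With a fixed $k$, the expansion property is
the uniform expansivity of Eisenberg and Hedlund~\cite{EH}; it is closely
related to Ma\~n\'e's quasi-Anosov condition~\cite{Ma} and to a criterion for
exponential dichotomy in Coppel~\cite{C}. The study of hyperbolicity and
shadowing through a linear operator on sequences goes back to Mather~\cite{M};
see also Chow, Lin and Palmer~\cite{CLP}. The work closest in method is that of
Dragi\v cevi\'c and Slijep\v cevi\'c~\cite{DS}, who use this operator on
weighted spaces to prove a non-uniform shadowing lemma. For hyperbolic measures
they build its inverse from the stable and unstable projections. The counting
argument in Proposition~\ref{lower} is Katok's~\cite{K,KM}, with the
Brin--Katok theorem used as in~\cite{G}, and the finiteness of uniformly
contracting sinks is an observation familiar from Pliss~\cite{P}. What appears
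to be new is the maximum principle in which $k$ varies along the pseudo-orbit,
and its use as a substitute for Pesin theory.

Section~\ref{sec:pre} fixes notation and states the results that we quote.
Section~\ref{sec:max} contains the maximum principle and the closing of
pseudo-orbits. Theorem~\ref{main} is proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{Tools from ergodic theory}\label{sec:erg}
Put $d_m(x,y)=\max_{0\le j<m}d(f^jx,f^jy)$ and
$B_m(x,\rho)=\{y\in\Lambda\colon d_m(x,y)\le\rho\}$. A set is
\emph{$(m,\rho)$-separated} if $d_m(x,y)>\rho$ for all distinct points $x,y$ in
it. Let $\mu$ be an ergodic invariant probability measure on $\Lambda$. Its
entropy $h_\mu(f)$ is finite, since $f|\Lambda$ is Lipschitz. The Brin--Katok
theorem~\cite{BK} states that, if $\mu$ has no atoms (in particular, if
$h_\mu(f)>0$), then
\begin{equation}\label{bk}
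\lim_{\rho\to0}\liminf_{m\to\infty}-\frac1m\log\mu(B_m(x,\rho))=h_\mu(f)
\quad\text{for $\mu$-almost every }x.
\end{equation}

Let $\lambda_i$ be the distinct Lyapunov exponents of $\mu$, and let
$\chi(\mu)=\min_i|\lambda_i|$. By Oseledets' theorem (see~\cite{BP}), along the
orbit of almost every $x$ there is an invariant splitting $TM=\bigoplus_iE^i$,
with projections $p^i$, such that as $j\to\pm\infty$
\[
\frac1j\log|Df^j(x)v|\to\lambda_i
\quad\text{and}\quad
\frac1j\log\|p^i(f^jx)\|\to0,
\]
the first limit being uniform over unit vectors $v\in E^i_x$. For $v\in T_xM$
write $v^i=p^i(x)v$ and $N_j(v)=\max_ie^{j\lambda_i}|v^i|$. We have
$|Df^jv|\le\sum_i|Df^jv^i|$ and $|Df^jv^i|\le\|p^i(f^jx)\|\,|Df^jv|$. Hence for
each $\eps>0$ there is $K=K(x,\eps)$ with
\begin{equation}\label{os}
K^{-1}e^{-\eps|j|}N_j(v)\le|Df^j(x)v|\le Ke^{\eps|j|}N_j(v)
\qquad(j\in\Z,\ v\in T_xM).
\end{equation}

\subsection{The two pressures}\label{sec:press}
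For $\varphi\in C(\Lambda,\R)$ let $S_n\varphi=\sum_{j=0}^{n-1}\varphi\circ f^j$.
The topological pressure is
\[
\Ptop(\varphi)=\sup_{\rho>0}\limsup_{n\to\infty}\frac1n\log
\sup_G\sum_{x\in G}e^{S_n\varphi(x)},
\]
where $G$ runs over the $(n,\rho)$-separated subsets of $\Lambda$;
see~\cite{W}.

Let $H(\alpha,c)$ be the set of hyperbolic periodic points in $\Lambda$ such
that, at every point $y$ of the orbit and for every $l\ge1$,
\begin{equation}\label{hyp}
\|Df^l(y)|E^s_y\|\le c^{-1}e^{-l\alpha},\qquad
\|Df^{-l}(y)|E^u_y\|\le c^{-1}e^{-l\alpha}.
\end{equation}
Equivalently, $Df^{-l}$ on $E^s$ and $Df^l$ on $E^u$ expand all vectors by at
least $ce^{l\alpha}$ along the orbit. Sinks ($E^u=0$) and sources ($E^s=0$) are
allowed in $H(\alpha,c)$; its other points are saddles. The set
$\SFix(f^n,\alpha,c)$ of~\cite{GW} consists of the saddles in $H(\alpha,c)$
that are fixed by $f^n$. Put
\[
\QSP(\varphi,\alpha,c,n)=\sum_{x\in\SFix(f^n,\alpha,c)}e^{S_n\varphi(x)},
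\]
where, as in~\cite{GW}, an empty sum is replaced by $e^{n\min\varphi}$, and
\[
\PSP(\varphi,\alpha,c)=\limsup_{n\to\infty}\frac1n\log\QSP(\varphi,\alpha,c,n).
\]
Decreasing $c$ cannot decrease $\QSP$. So the limit in Theorem~\ref{main}
exists and is a supremum over $c$.

\subsection{Euclidean coordinates}\label{sec:euc}
Any two Riemannian metrics are comparable over $\Lambda$. A change of metric
therefore alters $c$ in~\eqref{hyp} by a bounded factor, and affects neither
the hypotheses nor the conclusion of Theorem~\ref{main}. By Whitney's theorem
we may thus assume that $M$ is a submanifold of $\R^d$ with the induced metric.
We use the Euclidean distance on $\Lambda$.

Let $\pi$ be the nearest point retraction of a tubular neighborhood of $M$ onto
$M$. Its derivative $\pi_x$ at $x\in M$ is the orthogonal projection onto
$T_xM$. Multiplying $f\circ\pi$ by a cutoff function, we obtain a compactly
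supported $C^2$ map $F\colon\R^d\to\R^d$ that equals $f\circ\pi$ near
$\Lambda$. In particular,
\begin{equation}\label{df}
DF(x)=Df(x)\,\pi_x\qquad(x\in\Lambda).
\end{equation}
The map $f^{-1}|\Lambda$ has a similar extension, so it is Lipschitz.

From now on $\alpha>0$ is fixed. Choose $L\ge\max\{4,e^\alpha\}$ so large that
$F$, $DF$ and $f^{-1}|\Lambda$ are $L$-Lipschitz, and that the closed
$L^{-1}$-neighborhood $W$ of $\Lambda$ in $\R^d$ satisfies $F|W=f\circ\pi|W$
and $W\cap M\subset U$. A periodic orbit of $F$ in $W$ lies in $M$, so it is an
orbit of $f$ in $U$. Thus
\begin{equation}\label{loc}
\text{every periodic orbit of $F$ in $W$ is an orbit of $f$ in $\Lambda$.}
\end{equation}

\section{Expansive points and a maximum principle}\label{sec:max}

For an integer $k\ge1$, call a point $x\in\Lambda$ \emph{$k$-expansive} if
\begin{equation}\label{exp}
\max\bigl\{|Df^k(x)v|,\ |Df^{-k}(x)v|\bigr\}\ge4e^{k\alpha}|v|
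\quad\text{for all }v\in T_xM.
\end{equation}
Along a typical orbit, the required $k$ grows at most at an arbitrarily small
linear rate.

\begin{lemma}\label{typ}
Let $\mu$ be ergodic with $\chi(\mu)>\alpha$, and let $\beta>0$. Then
$\mu$-almost every point belongs to one of the closed sets
\[
X_\kappa=\{x\in\Lambda\colon f^jx\text{ is }
(\kappa+\lfloor\beta|j|\rfloor)\text{-expansive for all }j\in\Z\},
\quad\kappa\in\N.
\]
\end{lemma}

\begin{proof}
Write $\chi=\chi(\mu)$. Take $\eps>0$ so small that $\gamma=\chi-\alpha-\eps$
satisfies $\beta\gamma\ge2\eps$, and let $x$ satisfy~\eqref{os}. Looking at the
index $i$ that realizes the maximum in $N_j(v)$, we see that
$\max\{N_{j+k}(v),N_{j-k}(v)\}\ge e^{k\chi}N_j(v)$. By~\eqref{os},
\[
\max\bigl\{|Df^{j+k}(x)v|,\ |Df^{j-k}(x)v|\bigr\}
\ge K^{-2}e^{\gamma k-2\eps|j|}\,e^{k\alpha}\,|Df^j(x)v|.
\]
For $k=\kappa+\lfloor\beta|j|\rfloor$ we have
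$\gamma k-2\eps|j|\ge\gamma(\kappa-1)$. So $x\in X_\kappa$ as soon as
$e^{\gamma(\kappa-1)}\ge4K^2$.
\end{proof}

A \emph{weight} is a positive sequence $(w_i)_{i\in\Z}$ with
$e^{-\alpha}\le w_{i+1}/w_i\le e^\alpha$ for all $i$. Note that then
$w_i\le e^{k\alpha}w_j\le L^kw_j$ whenever $|i-j|\le k$. A \emph{chain} of
period $n$ is an $n$-periodic sequence $(x_i,k_i,r_i)_{i\in\Z}$ such that
$(r_i)$ is a weight and, for all $i$,
\begin{equation}\label{chain}
x_i\in\Lambda\text{ is $k_i$-expansive},\qquad
r_i\le L^{-8k_i},\qquad
|f(x_{i-1})-x_i|\le r_i^2.
\end{equation}

\begin{lemma}[Maximum principle]\label{max}
Let $(x_i,k_i,r_i)$ be a chain, and let $z_i\in\R^d$ satisfy
$|z_i-x_i|\le r_i$ for all $i$. Let $(w_i)$ be a weight, and let $(v_i)$ be a
sequence in $\R^d$ with $\|v\|:=\sup_iw_i|v_i|<\infty$. Put
$e_j=v_j-DF(z_{j-1})v_{j-1}$. Then
\[
\|v\|\le2\sup_{i\in\Z}\ \max_{|j-i|\le k_i}L^{3k_i}w_j|e_j|.
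\]
\end{lemma}

\begin{proof}
It suffices to prove that, for every $i$,
\begin{equation}\label{goal}
w_i|v_i|\le\tfrac12\|v\|+L^{3k_i}\max_{|j-i|\le k_i}w_j|e_j|.
\end{equation}
After a shift of indices we may take $i=0$. Write $x=x_0$, $k=k_0$, $r=r_0$.
Below, $j$ ranges over $|j|\le k$, so that $r_j\le L^kr$.

We first replace $(z_j)$ by the true orbit of $x$. Each jump
$|f(x_{j-1})-x_j|$ is at most $L^{2k}r^2$, and $f^{\pm1}|\Lambda$ are
$L$-Lipschitz. Hence
\[
|x_j-f^jx|\le(L+\dots+L^k)L^{2k}r^2\le L^{3k+1}r^2\le r,
\]
and so $|z_j-f^jx|\le L^{k+1}r$. The matrices $A_j=DF(f^jx)$ therefore satisfy
$\|DF(z_j)-A_j\|\le L^{k+2}r\le L^{-5k}$. For
$\eta=\max_{-k<j\le k}|v_j-A_{j-1}v_{j-1}|$ this gives
\begin{equation}\label{eta}
w_0\eta\le L^k\max_jw_j|e_j|+L^{-4k}\|v\|.
\end{equation}

Next we replace $(v_j)$ by the exact solution $u_{-k}=v_{-k}$,
$u_j=A_{j-1}u_{j-1}$. It satisfies
\[
|u_j-v_j|\le(1+L+\dots+L^{2k-1})\eta\le\tfrac12L^{2k}\eta.
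\]
By~\eqref{df} we have $u_0\in T_xM$ and $Df^k(x)u_0=u_k$, while
$Df^{-k}(x)u_0$ is an orthogonal projection of $v_{-k}$. So~\eqref{exp} yields
$|u_0|\le\frac14e^{-k\alpha}\max\{|v_{-k}|,|u_k|\}$, and hence
\[
|v_0|\le\tfrac14e^{-k\alpha}\max\{|v_{-k}|,|v_k|\}+L^{2k}\eta.
\]
Multiply by $w_0$, and use $e^{-k\alpha}w_0\le w_{\pm k}$ and~\eqref{eta}.
Since $\frac14+L^{-2k}\le\frac12$, we obtain~\eqref{goal}.
\end{proof}

\begin{proposition}\label{close}
Let $(x_i,k_i,r_i)$ be a chain of period $n$, let $\bar k\ge\max_ik_i$, and put
$c=\frac12L^{-3\bar k}$. Then there is $z\in H(\alpha,c)$ with $f^nz=z$ and
$|f^iz-x_i|\le r_i$ for all $i$.
\end{proposition}

\begin{proof}
\emph{Existence.} On the finite-dimensional space of $n$-periodic sequences in
$\R^d$ use the norm $\|v\|=\max_i|v_i|/r_i$, and define
\begin{align*}
(\Gamma v)_j&=v_j-DF(x_{j-1})v_{j-1},\\
R(v)_j&=F(x_{j-1}+v_{j-1})-x_j-DF(x_{j-1})v_{j-1}.
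\end{align*}
We apply Lemma~\ref{max} with $z_i=x_i$ and $w_i=1/r_i$. It shows that the
linear map $\Gamma$ is injective, hence invertible. If $\|v\|\le1$, then
Taylor's formula and~\eqref{chain} give
$|R(v)_j|\le r_j^2+\frac L2r_{j-1}^2\le L^3r_j^2$. By the lemma again,
\[
\|\Gamma^{-1}R(v)\|\le2\max_i\max_{|j-i|\le k_i}L^{3k_i+3}r_j
\le2\max_iL^{4k_i+3}r_i\le1.
\]
By Brouwer's theorem, $\Gamma^{-1}R$ has a fixed point $v$ with $\|v\|\le1$.
The equation $\Gamma v=R(v)$ says that $z_i=x_i+v_i$ is an orbit of $F$. Since
$|z_i-x_i|\le r_i\le L^{-1}$, it is an orbit of $f$ in $\Lambda$
by~\eqref{loc}. Put $z=z_0$.

\emph{Hyperbolicity.} Fix $j\in\Z$ and $l\ge1$, and take the bounded weight
$w_i=\exp(\alpha\min\{|i-j|,l\})$. Suppose that $\xi\in T_{z_j}M$ has a bounded
forward orbit under $Df$. Put $v_i=Df^{i-j}(z_j)\xi$ for $i\ge j$ and $v_i=0$
for $i<j$. Then $e_j=\xi$ and all other $e_i$ vanish, so Lemma~\ref{max} gives
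\begin{equation}\label{dec}
e^{l\alpha}|Df^l(z_j)\xi|\le\|v\|\le2L^{3\bar k}|\xi|=c^{-1}|\xi|.
\end{equation}
If instead $\xi$ has a bounded backward orbit, put $v_i=Df^{i-j}(z_j)\xi$ for
$i<j$ and $v_i=0$ for $i\ge j$. Now the only error is $e_j=-\xi$, and we
obtain~\eqref{dec} with $Df^{-l}$ in place of $Df^l$.

In particular, every bounded forward orbit of $Df^n(z)$ tends to zero. Hence
$Df^n(z)$ has no eigenvalue of modulus one, and $z$ is hyperbolic. Vectors in
$E^s$ have bounded forward orbits and vectors in $E^u$ have bounded backward
orbits, so the two estimates give~\eqref{hyp}.
\end{proof}

\section{Counting saddle points}\label{sec:main}

We begin with the upper bound. The same argument shows that sinks and sources
can be ignored.

\begin{proposition}\label{upper}
Let $0<c\le1$. Then $\PSP(\varphi,\alpha,c)\le\Ptop(\varphi)$ for every
$\varphi\in C(\Lambda,\R)$. Moreover, $H(\alpha,c)$ contains only finitely many
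sinks and sources.
\end{proposition}

\begin{proof}
Fix $k$ with $ce^{k\alpha}\ge7$. Let $x\in H(\alpha,c)$ and
$v=v^s+v^u\in E^s_x\oplus E^u_x$. If $|v^u|\ge|v^s|$, then
$|Df^kv|\ge7|v^u|-|v^s|\ge3|v|$. Otherwise $|Df^{-k}v|\ge3|v|$ by symmetry. If
$x$ is a sink, then also $|Df^kv|\le|v|/7$.

Taylor's formula for $f^l\circ\pi$, with $l=0,k,-k$, gives
\[
f^ly-f^lx=Df^l(x)\,\pi_x(y-x)+O(|y-x|^2)
\]
uniformly in $x,y\in\Lambda$. So there is $\rho>0$ such that, for
$x\in H(\alpha,c)$ and $y\in\Lambda$ with $|y-x|\le\rho$,
\begin{gather}
\max\bigl\{|f^ky-f^kx|,\ |f^{-k}y-f^{-k}x|\bigr\}\ge2|y-x|,\label{sep}\\
|f^ky-f^kx|\le\tfrac12|y-x|\quad\text{if $x$ is a sink}.\label{sink}
\end{gather}

Let $x,y\in\SFix(f^n,\alpha,c)$ with $d_n(x,y)\le\rho$. Applying~\eqref{sep} at
a time $j$ where the periodic sequence $|f^jy-f^jx|$ is largest, we find that
$x=y$. Thus $\SFix(f^n,\alpha,c)$ is $(n,\rho)$-separated. A single point is
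separated too, which covers the convention for empty sums. The inequality
between the pressures follows.

Iterating~\eqref{sink} shows that no other periodic point of $\Lambda$ lies
within distance $\rho$ of a sink in $H(\alpha,c)$. By compactness there are
finitely many such sinks. The same argument for $f^{-1}$ deals with sources.
\end{proof}

\begin{proposition}\label{lower}
Let $\varphi\in C(\Lambda,\R)$, and let $\mu$ be an ergodic measure on
$\Lambda$ with $h_\mu(f)>0$ and $\chi(\mu)>\alpha$. Then
\[
h_\mu(f)+\int\varphi\,d\mu\le\lim_{c\to0}\PSP(\varphi,\alpha,c).
\]
\end{proposition}

\begin{proof}
Write $h=h_\mu(f)$ and $I=\int\varphi\,d\mu$. Fix $0<\eps<h/2$, and define
$\beta>0$ by $L^{8\beta}=e^\alpha$.

\emph{Choice of orbit segments.} By Lemma~\ref{typ}, \eqref{bk} and Birkhoff's
theorem, for almost every $x$ there are $\kappa,m_0\in\N$ and
$\rho\in\{1,\frac12,\frac13,\dots\}$ such that $x\in X_\kappa$ and
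\begin{equation}\label{good}
\mu(B_m(x,\rho))\le e^{-m(h-\eps)},\qquad
S_m\varphi(x)\ge m(I-\eps)\qquad\text{for all }m\ge m_0.
\end{equation}
There are countably many triples $(\kappa,m_0,\rho)$, so one of them serves for
all $x$ in a set $Y$ of positive measure. Choose
$0<r\le\min\{\rho/2,L^{-8\kappa}\}$ such that $|\varphi(x)-\varphi(y)|\le\eps$
whenever $|x-y|\le r$. Then choose $V\subset Y$ with $\mu(V)>0$ and diameter at
most $r^2$.

By ergodicity, the Ces\`aro averages of $\mu(V\cap f^{-m}V)$ tend to
$\mu(V)^2>0$. We may therefore fix $m\ge m_0$ with
$\mu(V\cap f^{-m}V)\ge e^{-m\eps}$. Let $G$ be a maximal $(m,\rho)$-separated
subset of $V\cap f^{-m}V$. The balls $B_m(y,\rho)$, $y\in G$, cover
$V\cap f^{-m}V$, so~\eqref{good} gives
\begin{equation}\label{card}
\#G\ge e^{m(h-2\eps)}>1.
\end{equation}

\emph{Closing.} Let $p\ge1$ and $\omega=(y_0,\dots,y_{p-1})\in G^p$. With
$t_i=\operatorname{dist}(i,m\Z)$, put
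\[
x_{qm+j}=f^j(y_{q\bmod p})\quad(0\le j<m),\qquad
k_i=\kappa+\lfloor\beta t_i\rfloor,\qquad
r_i=re^{-\alpha t_i}.
\]
We check that this is a chain of period $pm$. Both $y_q$ and $f^my_q$ lie in
$V\subset X_\kappa$. Hence $x_i\in f^{t_i}(X_\kappa)\cup f^{-t_i}(X_\kappa)$,
and $x_i$ is $k_i$-expansive. The sequence $(r_i)$ is a weight, and
$r_i\le L^{-8\kappa}L^{-8\beta t_i}\le L^{-8k_i}$. Finally, $f(x_{i-1})=x_i$
unless $i\in m\Z$; in that case both points lie in $V$, and their distance is
at most $r^2=r_i^2$.

Put $c=\frac12L^{-3(\kappa+\beta m)}$, which depends neither on $p$ nor on
$\omega$. Proposition~\ref{close} gives a point $z_\omega\in H(\alpha,c)$,
fixed by $f^{pm}$, with $|f^iz_\omega-x_i|\le r$ for all $i$.

\emph{Counting.} Since $G$ is $(m,\rho)$-separated and $2r\le\rho$, distinct
words $\omega\in G^p$ give distinct points $z_\omega$. By~\eqref{good} and the
choice of $r$, we have $S_{pm}\varphi(z_\omega)\ge pm(I-2\eps)$. Let $N$ be the
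number of sinks and sources in $H(\alpha,c)$, which is finite by
Proposition~\ref{upper}. Then
\[
\QSP(\varphi,\alpha,c,pm)\ge\bigl((\#G)^p-N\bigr)\,e^{pm(I-2\eps)}.
\]
Letting $p\to\infty$ and using~\eqref{card}, we obtain
$\PSP(\varphi,\alpha,c)\ge h+I-4\eps$. As $\eps$ can be taken arbitrarily
small, the proposition follows.
\end{proof}

It remains to recall the class of potentials. Following~\cite{GW}, a function
$\varphi\in C(\Lambda,\R)$ lies in $C^f(\Lambda,\R)$ when the two conditions
below hold.
\begin{enumerate}
\item[(a)] The gap $\alpha(\varphi)=\Ptop(\varphi)-\sup_\nu\int\varphi\,d\nu$
is positive, where $\nu$ runs over the invariant probability measures on
$\Lambda$.
\item[(b)] For some $\delta(\varphi)\in(0,\alpha(\varphi))$ there are ergodic
measures $\mu_n$ on $\Lambda$ with $\chi(\mu_n)>\delta(\varphi)$ whose free
energies $h_{\mu_n}(f)+\int\varphi\,d\mu_n$ converge to $\Ptop(\varphi)$.
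\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{upper} gives
$\lim_{c\to0}\PSP(\varphi,\alpha,c)\le\Ptop(\varphi)$. The measures in (b)
satisfy $\chi(\mu_n)>\alpha$, and
$\liminf_nh_{\mu_n}(f)\ge\alpha(\varphi)>0$ by (a). So Proposition~\ref{lower}
applies to $\mu_n$ for all large $n$. Letting $n\to\infty$ gives the opposite
inequality.
\end{proof}

\noindent{\it Remarks.}\\
(i) For H\"older potentials, Proposition~\ref{lower} is
\cite[Proposition~2]{GW}. That continuity is enough can also be deduced from
the horseshoe constructions in~\cite{G,S}.\\
(ii) We did not use the variational principle or Ruelle's inequality. The
orbits given by Proposition~\ref{close} are not known in advance to be saddles.
Positive entropy makes their number unbounded, and Proposition~\ref{upper} then
shows that all but boundedly many of them are.

\end{document}
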